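\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{Tot.Var.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}
\title{The modified Camassa-Holm equation as a globally Lipschitz ODE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gao and Liu on classical solutions of the modified Camassa-Holm (mCH) equation and their behavior at the blow-up time. As long as the characteristics are ordered, their velocity is a product of two primitives. After a cutoff, this product is a globally Lipschitz vector field on the space of all continuous functions of the label, so it has an integral curve $X$ for all time. The maximal existence time $T_{max}$ is the first time at which $X_\xi$ vanishes. Since $X$ stays regular through $T_{max}$, the blow-up criteria and the limits at $T_{max}$ can be read off from it. The same curve gives the lifespan estimates and the formula for the peakons at $T_{max}$. Global weak solutions with measure data are obtained from an explicit time step.
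\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem for the modified Camassa-Holm (mCH) equation on the line,
\begin{align}\label{mCH}
m_t+(Um)_x=0,\quad U=u^2-u_x^2,\quad m=u-u_{xx},\qquad m(x,0)=m_0(x).
\end{align}
The equation is integrable and goes back to \cite{Fokas,Fuchssteiner,OR,Qiao}. One recovers $u$ from $m$ by $u=G\ast m$, where $G(x)=\frac12e^{-|x|}$. We put $G'(0)=0$. Throughout, $m_0$ has compact support in $(-L,L)$, and
$$I:=[-L,L],\qquad M_1:=\|m_0\|_{L^1},\qquad M_\infty:=\|m_0\|_{L^\infty}.$$

Equation \eqref{mCH} says that the flow map $X$ of $U$ carries $m_0$ to $m(\cdot,t)$, that is,
\begin{align}\label{um}
u(x,t)=\int_IG(x-X(\theta,t))m_0(\theta)d\theta,\qquad m(x,t)=\int_I\delta(x-X(\theta,t))m_0(\theta)d\theta.
\end{align}
With $u$ given by \eqref{um}, and $u_x$ by the same integral with $G'$ in place of $G$, we get a closed equation for $X$, the \emph{Lagrange dynamics}
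\begin{align}\label{Lag}
\dot X(\xi,t)=(u^2-u_x^2)(X(\xi,t),t),\qquad X(\xi,0)=\xi\in I.
\end{align}
Since $|G|,|G'|\le\frac12$, we always have
\begin{align}\label{bounds}
|u|\le\tfrac12M_1,\qquad |u_x|\le\tfrac12M_1,\qquad |U|\le\tfrac14M_1^2.
\end{align}

We write $C^k_1$ for the functions whose space derivatives of order at most $k$ and whose first time derivative are continuous. A \emph{classical solution} on $[0,T)$ is a pair $u\in C^3_1(\R\times[0,T))$, $m\in C^1_1(\R\times[0,T))$ that satisfies \eqref{mCH} and $u=G\ast m$. No bound at spatial infinity is assumed, apart from the convergence of this integral.

The four theorems below are due to Gao and Liu \cite[Theorems 1.1--1.4]{GL}. Our purpose is to simplify their proofs, above all that of the first.

\begin{theorem}\label{thm1}
Let $m_0\in C_c^k(-L,L)$ with an integer $k\ge1$. There is a unique maximal time $T_{max}\in(0,+\infty]$ with the following properties. The dynamics \eqref{Lag} has exactly one solution $X\in C_1^{k+1}(I\times[0,T_{max}))$, and this solution satisfies $X_\xi>0$. Problem \eqref{mCH} has exactly one classical solution on $[0,T_{max})$, and none on a longer interval. It is given by \eqref{um}, and
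$$u\in C_1^{k+2}(\R\times[0,T_{max})),\quad m\in C_1^k(\R\times[0,T_{max})),\quad \supp m(\cdot,t)\subset(-L,L).$$
Suppose that $T_{max}<+\infty$. Then:

\noindent$\mathrm{(i)}$ $X\in C_1^{k+1}(I\times[0,T_{max}])$.

\noindent$\mathrm{(ii)}$ The six statements below are equivalent, and they are true:
\begin{itemize}
\item[\rm(a)] $\limsup_{t\to T_{max}}\|m(\cdot,t)\|_{L^\infty}=+\infty$;
\item[\rm(b)] $X_\xi>0$ on $I\times[0,T_{max})$ and $\min_IX_\xi(\cdot,T_{max})=0$;
\item[\rm(c)] $\liminf_{t\to T_{max}}\inf_{\xi\in I}\int_0^t(mu_x)(X(\xi,s),s)ds=-\infty$;
\item[\rm(d)] $\liminf_{t\to T_{max}}\inf_{x\in\R}(mu_x)(x,t)=-\infty$;
\item[\rm(e)] $\limsup_{t\to T_{max}}\|m(\cdot,t)\|_{W^{1,p}}=+\infty$ for $1\le p\le\infty$;
\item[\rm(f)] $\int_0^{T_{max}}\|m(\cdot,t)\|_{L^\infty}dt=+\infty$.
\end{itemize}
$\mathrm{(iii)}$ There is a unique function $u(\cdot,T_{max})$ such that, as $t\to T_{max}$,
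$$u(x,t)\to u(x,T_{max}),\qquad u_x(x,t)\to u_x(x,T_{max})\qquad\text{for every }x\in\R.$$
For $0\le t\le T_{max}$, both $u(\cdot,t)$ and $u_x(\cdot,t)$ lie in $BV(\R)$, with
$$\TV\{u(\cdot,t)\}\le M_1,\qquad \TV\{u_x(\cdot,t)\}\le2M_1.$$
$\mathrm{(iv)}$ As $t\to T_{max}$, $m(\cdot,t)$ has a unique weak-$*$ limit $m(\cdot,T_{max})$ in the space $\mathcal M(\R)$ of Radon measures.
\end{theorem}

The function $u(\cdot,T_{max})$ may have corners. As in \cite{GL}, $u_x(\cdot,T_{max})$ in (iii) is an everywhere defined representative of its weak derivative.

The second theorem bounds the lifespan. We write $u_0=G\ast m_0$.

\begin{theorem}\label{thm2}
Let $m_0$ be as in Theorem \ref{thm1}.

\noindent$\mathrm{(i)}$ $T_{max}(m_0)\ge1/(M_1M_\infty)$.

\noindent$\mathrm{(ii)}$ Suppose that some $\bar\xi\in I$ satisfies
\begin{align}\label{cond}
m_0(\bar\xi)u_0'(\bar\xi)<0,\qquad |m_0(\bar\xi)|\,u_0'(\bar\xi)^2>\tfrac12M_1^3.
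\end{align}
Then the solution blows up, and for every $\epsilon>0$,
$$\frac1{M_1M_\infty\epsilon^2}\le T_{max}(\epsilon m_0)\le\frac1{M_1^2\epsilon^2}.$$
\end{theorem}

For the third theorem, let $T_{max}<+\infty$ and set
$$J_x:=\{\xi\in I:X(\xi,T_{max})=x\},\qquad F:=\{\xi\in I:X_\xi(\xi,T_{max})=0\}.$$
By monotonicity, each fiber $J_x$ is empty, a point, or an interval of positive length.

\begin{theorem}\label{thm3}
Suppose that $X(F,T_{max})$ is finite, and let $x_1,\dots,x_N$ be those of its points whose fibers have positive length. Then
$$m(x,T_{max})=m_1(x)+\sum_{i=1}^Np_i\delta(x-x_i),\qquad p_i=\int_{J_{x_i}}m_0(\xi)d\xi\ne0,$$
where $m_1\in L^1(\R)$ is the restriction of $m(\cdot,T_{max})$ to the complement of $X(F,T_{max})$.
\end{theorem}

The last theorem allows one to continue past $T_{max}$. Weak solutions are described in Definition \ref{weak}.

\begin{theorem}\label{thm4}
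For every compactly supported $m_0\in\mathcal M(\R)$, problem \eqref{mCH} has a global weak solution
$$u\in C([0,+\infty);H^1(\R))\cap L^\infty(0,+\infty;W^{1,\infty}(\R)),$$
and $m=u-u_{xx}\in\mathcal M(\R\times[0,T))$ for every $T>0$.
\end{theorem}

We now compare our argument with earlier ones and record what it borrows.

$\bullet$ \emph{The proof of Gao and Liu.} Because $G'$ jumps, the contraction in \cite{GL} is carried out on a set of increasing bi-Lipschitz maps. This calls for invariance estimates, continuity lemmas for singular integrals, a continuation argument, and an extension of $X$ to $T_{max}$. A product formula equivalent to \eqref{product}, and the identity \eqref{jacobian}, are already in \cite{GL}, where they are used after $X$ has been constructed. Our change is to take the product as the \emph{definition} of the vector field, for maps that need not be monotone. The four steps just listed then disappear. The blow-up criteria, proved in \cite{GL} by a cycle of implications, all follow from one inequality along one characteristic. For (iii), \cite{GL} uses Helly's theorem, which by itself gives convergence only along a sequence of times. Lemma \ref{pointwise} gives the full limit, at corners too.

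$\bullet$ \emph{Other work on strong solutions.} The theory in Besov and Sobolev spaces is developed in \cite{FGLQ,HM}. Criterion (d) is from \cite{GLOQ}. Blow-up is proved by following a characteristic in \cite{GLOQ,LOQZ,CLQZ}, and Section \ref{sec:life} uses the same strategy. Karlsen and Rybalko \cite{KR} treat a two-component extension of \eqref{mCH} in $C^k\cap W^{k,1}$, also in Lagrangian coordinates. The recent paper \cite{LWYZ} uses the factors $u\pm u_x$ and the identity \eqref{jacobian}, but obtains existence and continuation from the Sobolev theory.

$\bullet$ \emph{Ordinary differential equations in Banach spaces.} Solving for the flow map by Picard's theorem is the method of Ebin and Marsden \cite{EM}. For the Camassa-Holm equation it is used in \cite{Misiolek,LP}, and Lagrangian systems that stay regular through wave breaking appear in \cite{BC,HR}. For finitely many mCH peakons, it is standard to write the equations for a fixed ordering and use them up to the first collision \cite{GLsticky,Gao}. Our construction is a continuum version of that device.

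$\bullet$ \emph{Weak solutions.} Theorem \ref{thm4} has been proved with sticky particles \cite{GLsticky} and with doubly mollified characteristics \cite{GL,GLL}. We keep from the latter the use of an even mollifier. We replace the regularized dynamics by an explicit step in the spirit of the Lax--Friedrichs scheme, and $BV$ compactness by the Arzel\`a--Ascoli theorem.

No result from these papers is used in the proofs. Besides basic real analysis and the theory of scalar ODEs, we need only Picard's theorem: if $V$ is a globally Lipschitz map of a Banach space into itself, then $\dot Y=V(Y)$ has, for each initial value, exactly one $C^1$ solution on any interval $[0,T)$, $T\le+\infty$.

The paper is arranged as follows. Section \ref{sec:lag} proves existence and uniqueness, and Section \ref{sec:crit} proves the blow-up criteria. Section \ref{sec:life} is devoted to Theorem \ref{thm2}. Section \ref{sec:limit} finishes the proof of Theorem \ref{thm1} and proves Theorem \ref{thm3}. Section \ref{sec:weak} proves Theorem \ref{thm4}.

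\section{Lagrange dynamics and classical solutions}\label{sec:lag}
In this section we solve an auxiliary equation for all time, and show that it coincides with \eqref{Lag} until $X_\xi$ vanishes. In Sections \ref{sec:lag}--\ref{sec:limit}, $m_0\in C_c^k(-L,L)$ with $k\ge1$.

\subsection{A global solution of the auxiliary equation}

\begin{lemma}\label{factor}
Let $Y\in C(I)$ be strictly increasing and let $u(x)=\int_IG(x-Y(\theta))m_0(\theta)d\theta$. Then for $\xi\in I$,
\begin{align}\label{factors}
(u-u_x)(Y(\xi))=e^{-Y(\xi)}\int_{-L}^\xi e^{Y}m_0\,d\theta,\qquad
(u+u_x)(Y(\xi))=e^{Y(\xi)}\int_\xi^Le^{-Y}m_0\,d\theta.
\end{align}
Consequently,
\begin{align}\label{product}
(u^2-u_x^2)(Y(\xi))=\Big(\int_{-L}^\xi e^{Y}m_0\,d\theta\Big)\Big(\int_\xi^Le^{-Y}m_0\,d\theta\Big),
\end{align}
and this vanishes at $\xi=\pm L$.
\end{lemma}
\begin{proof}
The function $G$ is Lipschitz, and $x=Y(\theta)$ for at most one $\theta$, so we may differentiate under the integral. For $x\neq0$ we have $G-G'=e^{-x}\mathbf 1_{\{x>0\}}$ and $G+G'=e^x\mathbf 1_{\{x<0\}}$. Since $Y(\xi)-Y(\theta)$ has the sign of $\xi-\theta$, \eqref{factors} follows.
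\end{proof}

The right side of \eqref{product} makes sense for every continuous $Y$. Fix $f\in C_c^\infty(\R)$ with $f(x)=e^x$ on $I$, and for $Y\in C(I)$ define
$$P_Y(\xi):=\int_{-L}^\xi f(Y(\theta))m_0(\theta)d\theta,\qquad Q_Y(\xi):=\int_\xi^Lf(-Y(\theta))m_0(\theta)d\theta.$$
When $Y(I)\subset I$, these are the two integrals in \eqref{product}. The auxiliary equation is
\begin{align}\label{ODE}
\dot X=P_XQ_X,\qquad X(\cdot,0)=\mathrm{id}.
\end{align}

\begin{proposition}\label{global}
Equation \eqref{ODE} has a unique global solution in $C(I)$, and
\begin{align}\label{reg}
X\in C^1([0,+\infty);C^{k+1}(I)).
\end{align}
Moreover, $X(\xi,t)=\xi$ for all $\xi$ in fixed neighborhoods of $\pm L$.
\end{proposition}
\begin{proof}
The maps $Y\mapsto P_Y$ and $Y\mapsto Q_Y$ are bounded and globally Lipschitz on $C(I)$, because $f$ is. Hence so is their product, and Picard's theorem applies.

For $0\le j\le k$, the map $Y\mapsto P_YQ_Y$ is continuous from $C^j(I)$ to $C^{j+1}(I)$, because taking a primitive gains a derivative. Thus, if $X\in C([0,+\infty);C^j(I))$, then
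$$X=\mathrm{id}+\int_0^tP_XQ_X\,ds\in C^1([0,+\infty);C^{j+1}(I)).$$
Induction gives \eqref{reg}. Finally, $P_X=0$ to the left of $\supp m_0$, and $Q_X=0$ to the right of it.
\end{proof}

From now on $X$ is this solution, $u$ is given by \eqref{um}, and
\begin{align}\label{Tmax}
T_{max}:=\inf\big\{t\ge0:\min_IX_\xi(\cdot,t)\le0\big\}\in(0,+\infty].
\end{align}
For $t<T_{max}$, $X(\cdot,t)$ is an increasing diffeomorphism of $I$ onto itself. So the cutoff is inactive, and $X$ solves \eqref{Lag} on $[0,T_{max})$ by \eqref{product}. Differentiating \eqref{ODE} in $\xi$ and using \eqref{factors} and \eqref{bounds}, we find for $t<T_{max}$
\begin{align}\label{jacobian}
\dot X_\xi=m_0\big(e^XQ_X-e^{-X}P_X\big)=2m_0\,u_x(X,t),\qquad |\dot X_\xi(\xi,t)|\le M_1|m_0(\xi)|.
\end{align}

\subsection{Existence and uniqueness for the mCH equation}
Let $u$ be $C^2$ in $x$ and let $m=u-u_{xx}$ be $C^1$ in $(x,t)$, with $u$ and $u_x$ continuous. Then $U_x=2mu_x$. If $Y$ is the flow of $U$, the chain rule gives, wherever $Y$ is defined,
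\begin{gather}
\dot Y_\xi=2(mu_x)(Y,t)\,Y_\xi,\qquad Y_\xi=\exp\Big(2\int_0^t(mu_x)(Y,s)ds\Big),\label{liouville}\\
\partial_t\big[m(Y,t)Y_\xi\big]=\big[m_t+(Um)_x\big](Y,t)\,Y_\xi.\label{transport}
\end{gather}
These identities give both existence and uniqueness.

\begin{proposition}\label{exist}
Formulas \eqref{um} define a classical solution on $[0,T_{max})$. It satisfies $u\in C_1^{k+2}$, $m\in C_1^k$, $\supp m(\cdot,t)\subset(-L,L)$, and
\begin{align}\label{mass}
m(X(\xi,t),t)X_\xi(\xi,t)=m_0(\xi).
\end{align}
\end{proposition}
\begin{proof}
Extend $X(\cdot,t)$ by the identity outside $I$; by Proposition \ref{global}, no regularity is lost. By the implicit function theorem, the inverse $Z(\cdot,t)$ of $X(\cdot,t)$ belongs to $C_1^{k+1}(\R\times[0,T_{max}))$. A change of variables in \eqref{um} gives
$$m(x,t)=\Big(\frac{m_0}{X_\xi}\Big)(Z(x,t),t),\qquad u=G\ast m.$$
This proves \eqref{mass} and shows that $\supp m(\cdot,t)=X(\supp m_0,t)\subset(-L,L)$. By \eqref{reg}, $m_0/X_\xi\in C_1^k$, so $m\in C_1^k$. Then $u\in C_1^{k+2}$, because $u_x=G'\ast m$, $u_{xx}=u-m$ and $u_t=G\ast m_t$.

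By \eqref{mass}, the left side of \eqref{transport} vanishes for $Y=X$. So \eqref{mCH} holds for $x\in I$. Outside $I$ it holds because $m=0$.
\end{proof}

\begin{proposition}\label{unique}
$\mathrm{(i)}$ If $Y\in C_1^1(I\times[0,T))$ solves \eqref{Lag}, then $Y=X$ for $t<\min\{T,T_{max}\}$. If also $Y_\xi>0$ on $I\times[0,T)$, then $T\le T_{max}$.

\noindent$\mathrm{(ii)}$ If $(\tilde u,\tilde m)$ is a classical solution of \eqref{mCH} on $[0,T)$, then $T\le T_{max}$ and $(\tilde u,\tilde m)=(u,m)$.
\end{proposition}
\begin{proof}
(i) Let $\tau\in(0,T]$ be the largest time such that $Y_\xi>0$ on $I\times[0,\tau)$. On $[0,\tau)$, Lemma \ref{factor} gives $Y(\pm L,t)=\pm L$. Hence $Y(I,t)=I$, and $Y$ solves \eqref{ODE} by \eqref{product}. Thus $Y=X$ on $[0,\tau)$, and $\tau\le T_{max}$. If $\tau<T$, then $\min_IX_\xi(\cdot,\tau)=\min_IY_\xi(\cdot,\tau)=0$, so $\tau=T_{max}$.

(ii) Let $Y$ be the maximal flow of $\tilde u^2-\tilde u_x^2$. By \eqref{liouville} and \eqref{transport}, wherever $Y$ is defined,
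$$Y_\xi>0,\qquad \tilde m(Y,t)Y_\xi=m_0,\qquad \dot Y_\xi=2m_0\,\tilde u_x(Y,t).$$
In particular, $Y_\xi=1$ for $|\xi|\ge L$.

Characteristics do not cross, and one can stop before time $T$ only by escaping to infinity. Let $[0,\tau)$ be the largest interval on which both $Y(L,\cdot)$ and $Y(-L,\cdot)$ exist. The characteristics from $I$ lie between these two. For $\xi>L$ and $t<\tau$ we have $Y(\xi,t)=Y(L,t)+\xi-L$ as long as $Y(\xi,\cdot)$ exists, and similarly for $\xi<-L$. So no characteristic escapes before $\tau$, and $Y(\cdot,t)$ is a diffeomorphism of $\R$ for $t<\tau$.

Changing variables in $\tilde u=G\ast\tilde m$ now shows that \eqref{um} holds for $(\tilde u,\tilde m,Y)$. Thus $Y$ solves \eqref{Lag} on $[0,\tau)$. By (i), $\tau\le T_{max}$ and $Y=X$ there. In particular $Y(\pm L,t)=\pm L$ do not escape, so $\tau=T$.
\end{proof}

Propositions \ref{global}--\ref{unique} prove the first part of Theorem \ref{thm1}. Assertion (i) of the theorem is contained in \eqref{reg}.

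\section{Blow-up criteria}\label{sec:crit}
In this section we derive all six criteria from the behavior of one characteristic.

\begin{proof}[Proof of Theorem \ref{thm1} $\mathrm{(ii)}$]
Write $T=T_{max}<+\infty$. Statement (b) follows from \eqref{Tmax} and the continuity of $X_\xi$. Choose $\xi_0\in I$ with $X_\xi(\xi_0,T)=0$. Integrating \eqref{jacobian} from $t$ to $T$ gives
\begin{align}\label{key}
0<X_\xi(\xi_0,t)\le M_1|m_0(\xi_0)|(T-t),\qquad 0\le t<T.
\end{align}
Together with \eqref{mass}, this yields
\begin{align}\label{rate}
\|m(\cdot,t)\|_{L^\infty}\ge\frac{|m_0(\xi_0)|}{X_\xi(\xi_0,t)}\ge\frac1{M_1(T-t)}.
\end{align}
This proves (a) and (f). It also proves (e), since $\|m\|_{L^\infty}\le\|m_x\|_{L^1}\le(2L)^{1-1/p}\|m_x\|_{L^p}$. By \eqref{liouville} and \eqref{key},
$$\int_0^t(mu_x)(X(\xi_0,s),s)ds=\tfrac12\log X_\xi(\xi_0,t)\to-\infty\qquad\text{as }t\to T,$$
which gives (c). The integrand is continuous on the bounded interval $[0,T)$, so it cannot be bounded below near $T$. This gives (d).

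Each statement becomes false if $T_{max}$ is replaced by an earlier time $T'$. Indeed, $m$ is supported in $I$, and $m$, $m_x$, $u_x$, $1/X_\xi$ are continuous on the compact set $I\times[0,T']$. So for a finite $T'\le T_{max}$, each of the six statements at $T'$ is equivalent to $T'=T_{max}$.
\end{proof}

\section{Finite time blow-up and the lifespan}\label{sec:life}
Here we estimate $T_{max}$ by differentiating \eqref{jacobian} once more in time.

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) If $T_{max}<+\infty$, take $t=0$ in \eqref{rate}.

(ii) For $t<T_{max}$, \eqref{jacobian} reads $\dot X_\xi=m_0w$, where
$$w(\xi,t)=\int_\xi^Le^{X(\xi,t)-X(\theta,t)}m_0(\theta)d\theta-\int_{-L}^\xi e^{X(\theta,t)-X(\xi,t)}m_0(\theta)d\theta,\qquad w(\xi,0)=2u_0'(\xi).$$
The exponentials are at most $1$, and $|\dot X|\le M_1^2/4$ by \eqref{bounds}. Hence $|\dot w|\le M_1^3/2$. With $a=|m_0(\bar\xi)|$ and $b=|u_0'(\bar\xi)|$, two integrations give
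$$0<X_\xi(\bar\xi,t)\le1-2abt+\tfrac14aM_1^3t^2,\qquad 0\le t<T_{max}.$$
At $t=2b/M_1^3$ the right side equals $1-3ab^2/M_1^3$, which is negative by \eqref{cond}. Since $b\le M_1/2$, we get
$$T_{max}\le2b/M_1^3\le1/M_1^2.$$
Condition \eqref{cond} is unchanged when $m_0$ is replaced by $\epsilon m_0$. Applying this bound and (i) to $\epsilon m_0$ completes the proof.
\end{proof}

\section{The solution at the blow-up time and its peakons}\label{sec:limit}
In this section $T=T_{max}<+\infty$. The map $X(\cdot,T)$ is nondecreasing from $I$ onto $I$, and we define $u(\cdot,T)$ and $m(\cdot,T)$ by \eqref{um}.

By \eqref{jacobian}, $X_\xi(\xi,T)=1$ wherever $m_0(\xi)=0$. On a fiber of positive length, $X_\xi(\cdot,T)=0$. Therefore
\begin{align}\label{nozero}
m_0\text{ has no zero on a fiber $J_x$ of positive length.}
\end{align}
The only delicate limit is that of $u_x$ at a point with such a fiber. The next lemma takes care of it.

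\begin{lemma}\label{pointwise}
Fix $x\in\R$. For all but at most two $\theta\in I$, $G'(x-X(\theta,t))$ has a limit as $t\uparrow T$.
\end{lemma}
\begin{proof}
For $\theta\notin J_x$ this is the continuity of $G'$ away from $0$. So we may assume that $J_x$ has positive length. On $J_x$, at time $T$, we have $\partial_\theta P_X=e^xm_0$ and $\partial_\theta Q_X=-e^{-x}m_0$. By \eqref{nozero}, both $P_X$ and $Q_X$ are strictly monotone there. Hence $\dot X(\theta,T)=P_XQ_X$ vanishes at no more than two points of $J_x$. At every other point of $J_x$,
$$x-X(\theta,t)=(T-t)\big(\dot X(\theta,T)+o(1)\big)$$
tends to $0$ from one side, so $G'(x-X(\theta,t))\to-\frac12\sgn\dot X(\theta,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} $\mathrm{(iii)}$ and $\mathrm{(iv)}$]
As $t\uparrow T$, $X(\cdot,t)\to X(\cdot,T)$ uniformly. So for every continuous $\phi$,
$$\int_\R\phi(x)m(x,t)dx=\int_I\phi(X(\theta,t))m_0(\theta)d\theta\longrightarrow\int_I\phi(X(\theta,T))m_0(\theta)d\theta.$$
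This proves (iv). With $\phi=G(x-\cdot)$, it also gives $u(x,t)\to u(x,T)$ for every $x$. Both limits are of course unique.

By Lemma \ref{pointwise} and dominated convergence,
$$v(x):=\lim_{t\uparrow T}u_x(x,t)=\lim_{t\uparrow T}\int_IG'(x-X(\theta,t))m_0(\theta)d\theta$$
exists for every $x$. Passing to the limit in $u(y,t)-u(x,t)=\int_x^yu_x(z,t)dz$ shows that $v$ represents the weak derivative of $u(\cdot,T)$. We set $u_x(\cdot,T)=v$. When $J_x$ has at most one point, differentiation under the integral shows that $v(x)$ is the classical derivative.

Since $\TV\{G\}=1$ and $\TV\{G'\}=2$, formula \eqref{um} gives, for $t<T$ and any finite increasing sequence $(y_j)$,
$$\sum_j|u(y_{j+1},t)-u(y_j,t)|\le M_1,\qquad\sum_j|u_x(y_{j+1},t)-u_x(y_j,t)|\le2M_1.$$
These inequalities pass to the pointwise limits at $T$. Both functions are also integrable, being bounded by $\frac12M_1e^{L-|x|}$. This proves (iii) and completes the proof of Theorem \ref{thm1}.
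\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The measure $m(\cdot,T)$ is the image of $m_0\,d\xi$ under $X(\cdot,T)$. Split $(-L,L)$ into $F$ and $O=(-L,L)\setminus F$. Each point of $O$ is alone in its fiber. So $X(\cdot,T)$ maps $O$ diffeomorphically onto an open set disjoint from $X(F,T)$. The image of $m_0\mathbf 1_O\,d\xi$ is then $m_1dx$, where
$$m_1(X(\xi,T))=\frac{m_0(\xi)}{X_\xi(\xi,T)}\quad\text{for }\xi\in O,\qquad m_1=0\quad\text{outside }X(O,T),$$
and $\|m_1\|_{L^1}\le M_1$. The image of $m_0\mathbf 1_F\,d\xi$ is carried by the finite set $X(F,T)$, and gives each point $x$ of this set the mass $\int_{J_x}m_0\,d\xi$. This mass is zero if $J_x$ is a point. Otherwise it is nonzero, by \eqref{nozero}.
\end{proof}

\section{Weak solutions beyond blow-up}\label{sec:weak}
In this section $m_0$ is a Radon measure supported in $(-L,L)$, and $M_1=|m_0|(\R)$. For $\phi\in C_c^\infty(\R\times[0,+\infty))$, set
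$$\mathcal L(u,\phi):=\int_0^\infty\!\!\int_\R\Big[u(\phi_t-\phi_{txx})+(u^3+uu_x^2)\phi_x-\tfrac13u_x^3\phi_{xx}-\tfrac13u^3\phi_{xxx}\Big]dxdt.$$
We use the same notion of solution as \cite{GL}.

\begin{definition}\label{weak}
A function $u\in C([0,+\infty);H^1(\R))\cap L^\infty(0,+\infty;W^{1,\infty}(\R))$ is a global weak solution of \eqref{mCH} if $\mathcal L(u,\phi)=-\int_\R\phi(x,0)dm_0(x)$ for all such $\phi$.
\end{definition}

If $u$ is smooth in $x$, then $Um=u^3+uu_x^2+\frac13(u_x^3)_x-\frac13(u^3)_{xx}$, and therefore
\begin{align}\label{Lsmooth}
\mathcal L(u,\phi)=\int_0^\infty\!\!\int_\R(\phi_t+U\phi_x)\,m\,dxdt.
\end{align}

\subsection{Discrete Lagrange dynamics and compactness}
For $0<h\le1$, let $\rho_h$ be a smooth even probability density supported in $[-h,h]$. Starting from $\mu_0=\rho_h\ast m_0$, we move the mass for a time $h$ and then smooth it:
$$v_n=G\ast\mu_n,\qquad U_n=v_n^2-(v_n')^2,\qquad\mu_{n+1}(x)=\int_\R\rho_h\big(x-y-hU_n(y)\big)\mu_n(y)dy.$$
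By induction, $\mu_n\in C_c^\infty(\R)$ and $\|\mu_n\|_{L^1}\le M_1$, so $v_n$ and $U_n$ satisfy \eqref{bounds}. Each step enlarges the support by at most $ch$ on either side, where $c=1+M_1^2/4$. For continuous $\psi$,
\begin{align}\label{step}
\int_\R\psi\,(\mu_{n+1}-\mu_n)dx=\iint\big[\psi(y+hU_n(y)+z)-\psi(y)\big]\rho_h(z)\mu_n(y)\,dzdy.
\end{align}
Define $u^h(\cdot,t)=v_n$ for $nh\le t<(n+1)h$.

\begin{lemma}\label{compact}
Along a sequence $h\to0$, $u^h(\cdot,t)$ converges in $H^1(\R)$, uniformly on bounded time intervals. The limit $u$ lies in $C([0,+\infty);H^1(\R))$ and satisfies $|u|,|u_x|\le M_1/2$.
\end{lemma}
\begin{proof}
Taking $\psi=G(x-\cdot)$ in \eqref{step} gives $\|v_{n+1}-v_n\|_{L^\infty}\le\frac12cM_1h$. Hence
\begin{align}\label{equi}
|u^h(x,t)-u^h(y,s)|\le\tfrac12cM_1\big(|x-y|+|t-s|+h\big).
\end{align}
Apply the Arzel\`a--Ascoli theorem to the piecewise linear interpolants in time. We obtain a sequence $h\to0$ along which $u^h\to u$ locally uniformly.

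Let $\mu,\tilde\mu\in C_c^\infty(\R)$ be supported in a compact set $K$, with $L^1$ norms at most $M_1$. For $v=G\ast\mu$ and $\tilde v=G\ast\tilde\mu$, integration by parts gives
\begin{align}\label{interp}
\|v-\tilde v\|_{H^1}^2=\int_\R(v-\tilde v)(\mu-\tilde\mu)dx\le2M_1\sup_K|v-\tilde v|.
\end{align}
On a bounded time interval, all the $\mu_n$ are supported in one set $K$, independent of $h$. So the sequence $u^h(\cdot,t)$ is Cauchy in $H^1$, uniformly on that interval. By \eqref{equi} and \eqref{interp}, the limit satisfies $\|u(\cdot,t)-u(\cdot,s)\|_{H^1}^2\le cM_1^2|t-s|$. It inherits the pointwise bounds from $u^h$.
\end{proof}

\subsection{Consistency and convergence}
\begin{proof}[Proof of Theorem \ref{thm4}]
Fix $\phi$ and let $\phi_n=\phi(\cdot,nh)$. Expand the bracket in \eqref{step} by Taylor's formula, with $\psi=\phi_{n+1}$. The term linear in $z$ integrates to zero because $\rho_h$ is even. Thus
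$$\int_\R\phi_{n+1}(\mu_{n+1}-\mu_n)dx=h\int_\R\phi_{n+1}'U_n\mu_n\,dx+O(h^2),$$
with a constant depending only on $\phi$ and $M_1$. Adding $\int(\phi_{n+1}-\phi_n)\mu_n\,dx$ gives
$$\int_\R\phi_{n+1}\mu_{n+1}\,dx-\int_\R\phi_n\mu_n\,dx=\int_{nh}^{(n+1)h}\!\!\int_\R(\phi_t+U_n\phi_x)\mu_n\,dxdt+O(h^2).$$
Only $O(1/h)$ steps meet the support of $\phi$. Summing over them and using \eqref{Lsmooth}, we get
$$\mathcal L(u^h,\phi)=-\int_\R\phi(x,0)\mu_0(x)dx+O(h).$$
The right side tends to $-\int\phi(x,0)dm_0$. The left side tends to $\mathcal L(u,\phi)$, because $u^h$ and $u^h_x$ are uniformly bounded and converge in $L^2$ by Lemma \ref{compact}. So $u$ is a global weak solution.

Finally, if $\phi$ is supported in $\R\times[0,T)$, the bound $\|\mu_n\|_{L^1}\le M_1$ gives
$$\Big|\iint u^h(\phi-\phi_{xx})dxdt\Big|\le M_1T\|\phi\|_{L^\infty}.$$
The same inequality holds for $u$. Hence $u-u_{xx}\in\mathcal M(\R\times[0,T))$.
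\end{proof}

\begin{remark}
The curve $X$ of Proposition \ref{global} exists after $T_{max}$, but \eqref{ODE} need not agree with \eqref{Lag} once the ordering is lost. This is why Theorem \ref{thm4} has a separate construction. Its solutions are not unique in general \cite{GLsticky}.
\end{remark}

\end{document}
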